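\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lm}{\mathscr{M}}
\newcommand{\gm}{\mathscr{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\St}{\mathbf{St}}
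\newcommand{\suc}{\mathbf{succ}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Int}[1]{\lvert #1\rvert}
\newcommand{\real}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\cod}[1]{\ulcorner #1\urcorner}
\newcommand{\sqle}{\sqsubseteq}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\lfp}{\mathrm{lfp}}

\title{Sensible $\lambda$-models versus effective criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem to characterize the filter models of the untyped
$\lambda$-calculus which are sensible, that is, which identify all unsolvable
terms. We prove that no effective characterization exists. Sensibility is
$\Pi^0_2$-complete, already for the graph models freely generated by finite
partial pairs, and for the intersection type theories given by two recursive
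equations. Hence neither sensibility nor its failure admits a complete system
of finite certificates. In the other direction, we adapt the
recursion-theoretic method of Berline, Manzonetto and Salibra to obtain an exact
criterion of this optimal complexity: there is one equation between closed
$\lambda$-terms which holds in a reflexive Scott domain if, and only if, the
model is sensible.
\end{abstract}

\noindent\textbf{key words}: $\lambda$-calculus, sensible models, graph models,
filter models, intersection types, arithmetical hierarchy.

\tableofcontents

\section{Introduction}

\subsection{Sensible theories and sensible models}

\textbf{Sensible $\lambda$-theories} are those which equate all the unsolvable
terms, namely the terms without a head normal form. They express the usual
convention that such terms are the undefined programs \cite{Bare}.

\medskip
\textbf{Sensible models} are the models whose theory is sensible. Many models
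are specified by a small amount of data. A graph model may be generated by a
finite partial pair \cite{Longo83,Berline06}, and a filter model \cite{BCD83} by
a few equations between intersection types. Sensibility depends delicately on
these data: the equation $o\sim\omega\to o$ gives Scott's model, which is
sensible, while $o\sim o\to o$ gives Park's model, which is not. For a type
theory, sensibility means that every term with a non-trivial type has a head
normal form.

\subsection{The problem we are interested in}

\textbf{The initial problem.} Which graph models, and more generally which
filter models, are sensible? For simple recursive types, the analogous question
about strong normalization is answered by Mendler's positivity criterion
\cite{Mendler91}, which can be checked by inspecting the equations.

\medskip
\textbf{The first results.} Kerth \cite{Kerth98}, completed by David
\cite{David99}, found a necessary condition for an unsolvable term to have a
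non-empty interpretation in a graph model. Breuvart \cite{Breuvart18} gave a
positivity condition which implies the approximation theorem, and hence
sensibility, for a class of extensional filter models. Dezani-Ciancaglini,
Giannini and Honsell \cite{DGH25} obtained a condition on intersection type
theories which is necessary, but not sufficient, for non-sensibility. With
Dundua \cite{DDGH26} they then showed that sensibility can be transferred along
morphisms, and isolated two classes of sensible theories, one non-effective and
one generalizing Mendler's criterion. They leave the complete characterization
open.

\medskip
\textbf{Can sensibility be read off a finite presentation?} This is the precise
form of the problem that we settle. Undecidability of sensibility is mentioned
in passing in the introduction of \cite{Breuvart18}, but we know of no proof for
finite presentations, and of no determination of its degree. The degree matters.
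Inhabitation of intersection types, for instance, is undecidable
\cite{Urzyczyn99} and yet recursively enumerable (r.e.). Undecidability alone
would leave room for a complete list of sufficient conditions, or for a complete
list of obstructions.

\subsection{Methodology}

\indent 1) \emph{Use finite structures to constrain all models.} Berline,
Manzonetto and Salibra \cite{BMS} asked whether the theory of a model can be
r.e. They observed that a failure of $M\sqle N$ in a graph model is visible in
the model generated by a finite partial pair, and that for $N$ normal such
failures can be enumerated. So the terms lying below $N$ in all graph models
form a co-r.e.\ set, and by a theorem of Visser this set contains unsolvable
terms. Carraro and Salibra \cite{CS12} carried the method over to filter models.
We apply it with the least fixed point operator in place of $N$, and with
Selinger's finite models of reduction \cite{Selinger03} as finite structures.

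2) \emph{Compare complexities.} As in \cite{BMS}, we rule out simple
descriptions by exploiting the effectivity of finitely generated models. Tests
by an r.e.\ family of terms are co-r.e., transfers from an effective family of
models are r.e., and we show that sensibility is neither.

3) \emph{Lock the negative occurrences.} An equation $\alpha\sim\alpha\to\tau$
gives a type to $\Omega$. We use instead equations like
$\alpha\sim(\alpha\cap\kappa)\to\tau$, where the type $\kappa$ forces its
inhabitants to behave like one prescribed combinator. Only the prescribed loops
then remain typable, and we let them run a counter machine. The types $\kappa$
are essentially the principal types of normal forms of \cite{CDV80}, and reading
the behaviour of a term from its type is a classical use of realizability
\cite{Krivine93}. What is new, to our knowledge, is their use inside a negative
recursive equation, together with the resulting proof of sensibility.

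\subsection{Main results and a derived conjecture}

\textbf{I. On finitely presented models.}

\begin{thm}\label{thm:A}
The following sets are $\Pi^0_2$-complete:
\begin{itemize}
\item[(i)] the set of sensible finite presentations of intersection type
theories, even when restricted to presentations with two equations;
\item[(ii)] the set of finite partial pairs which freely generate a sensible
graph model.
\end{itemize}
\end{thm}

The definition of sensibility is itself $\Pi^0_2$ on these data. Thus no
characterization can be arithmetically simpler than the definition. In
Section~\ref{sec:criteria} we deduce that no r.e.\ set of unsolvable terms
suffices for testing sensibility, and that no effective family of sensible graph
models suffices for proving it by transfer.

\medskip
\textbf{II. On arbitrary Scott models.} By a Scott model we mean a non-trivial
reflexive bounded complete algebraic cpo. This covers the graph models and the
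filter models living in the continuous semantics. No effectivity is assumed.

\begin{thm}\label{thm:B}
There is an equation $(\varepsilon)$ between closed $\lambda$-terms such that,
for every Scott model $\lm$, the following are equivalent:
\begin{itemize}
\item[(i)] $\lm$ is sensible;
\item[(ii)] every unsolvable term denotes $\bot$ in every environment;
\item[(iii)] $\lm$ satisfies $(\varepsilon)$.
\end{itemize}
\end{thm}

This has no syntactic counterpart, since a consistent r.e.\ $\lambda$-theory is
never sensible \cite[Ch.~17]{Bare}. Condition (ii) is the definition adopted in
\cite{DDGH26}. For graph models, its equivalence with (i) already follows from
the unsolvable term below $\lambda x.x$ provided by \cite{BMS}.

The hard instances built for Theorem~\ref{thm:A} are not extensional, and we do
not prove the following (see Section~\ref{sec:ext}).

\begin{conjecture}\label{conj}
Theorem~\ref{thm:A}(i) remains true for finite presentations of extensional
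filter models, with any number of equations.
\end{conjecture}

\part{Preliminaries}

\section{Generalities}

\subsection{$\lambda$-terms}

We follow \cite{Bare}. The sets of terms, closed terms and solvable terms are
denoted by $\Lambda$, $\Lambda^o$ and $\Sol$. We put
\[
\bI\equiv\lambda x.x,\quad \bT\equiv\lambda xy.x,\quad \bF\equiv\lambda xy.y,\quad
\Omega\equiv(\lambda x.xx)(\lambda x.xx),\quad [M,N]\equiv\lambda y.yMN,
\]
with $y$ fresh in the last term. We write $\num n\equiv\lambda fz.f^nz$ for the
Church numerals, $\suc$ for their successor, and $\cod M$ for the numeral of the
code of $M$. A term $yN_1\cdots N_k$, where $y$ is a variable and $k\ge0$, is
called \emph{neutral}.

A term is solvable exactly when its head reduction is finite. If $M$ is
unsolvable, so are $MN$, $\lambda x.M$ and $M[x:=N]$ \cite[Sec.~8.3]{Bare}.

\subsection{Recursion in $\lambda$-calculus}

We use three classical facts \cite[Ch.~6 and Sec.~8.1]{Bare}. Every decidable
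relation on $\nat$ is represented by a closed term with values $\bT,\bF$. For a
recursive enumeration $(M_m)_{m\in\nat}$ of $\Lambda^o$, fixed from now on,
there is a closed term $\bE$ with $\bE\,\num m=_\beta M_m$. For every closed $G$
there is a closed $C$ with $C=_\beta G\cod C$ (the second fixed point theorem).

A subset of $\Lambda^o$ is \emph{$\beta$-co-r.e.} if it is co-r.e.\ and closed
under $\beta$-conversion between closed terms. The set of closed unsolvable
terms is an example.

\begin{theorem}[Visser \cite{Visser80}; see {\cite[Ch.~17]{Bare}}]\label{thm:visser}
Two non-empty $\beta$-co-r.e.\ sets always meet.
\end{theorem}

\subsection{Counter machines}

A \emph{machine} $\mm$ has states $1,\dots,q$ and $r\ge1$ counters with values
in $\nat$. Each state carries one of the following instructions:
\begin{itemize}
\item $\mathsf{halt}$;
\item $\mathsf{inc}(j)$: add $1$ to the last counter and go to state $j$;
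\item $\mathsf{rot}(j)$: replace $(n_1,\dots,n_r)$ by $(n_r,n_1,\dots,n_{r-1})$
and go to $j$;
\item $\mathsf{test}(j,k)$: if the last counter is $0$ go to $j$, otherwise
subtract $1$ from it and go to $k$.
\end{itemize}
The machine is \emph{mortal} if it reaches $\mathsf{halt}$ from every
configuration $(i,\vec n)\in\{1,\dots,q\}\times\nat^r$.

\begin{theorem}[Kurtz and Simon \cite{KS07}; see also \cite{BenAmram15}]\label{thm:mortal}
The set of mortal counter machines is $\Pi^0_2$-complete.
\end{theorem}

Counter machines are usually allowed to increment or test any counter. Such an
instruction can be replaced by some rotations, the same instruction on the last
counter, and rotations restoring the order. Every added state leads to an
original state in a bounded number of steps, so mortality is unaffected. Hence
the theorem holds for our format.

\section{Models of $\lambda$-calculus}

\subsection{Scott models}

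A \emph{Scott model} is a triple $\lm=(\D,Ap,\lambda)$, where $\D$ is a bounded
complete algebraic cpo with at least two elements, and $Ap:\D\to[\D\to\D]$ and
$\lambda:[\D\to\D]\to\D$ are continuous maps with $Ap\circ\lambda=id$. We write
$de$ or $d\cdot e$ for $Ap(d)(e)$. Terms are interpreted by
\begin{equation}\label{eq:int}
\Int x_\rho=\rho(x),\qquad \Int{MN}_\rho=\Int M_\rho\cdot\Int N_\rho,\qquad
\Int{\lambda x.M}_\rho=\lambda(d\mapsto\Int M_{\rho[x:=d]}).
\end{equation}
The model is \emph{sensible} if all closed unsolvable terms have the same
interpretation. Since $\bot\sqle\lambda(d\mapsto\bot)$, we have
$\bot\cdot d=\bot$ for all $d$. The least fixed point of $e\mapsto de$ is
$\lfp(d)=\bigsqcup_k d^k\bot$, where $d^0\bot=\bot$ and
$d^{k+1}\bot=d(d^k\bot)$.

\subsection{Graph models}

A \emph{partial pair} $\cA=(A,j)$ is a non-empty set $A$ with a partial
injection $j:A^*\times A\rightharpoonup A$, where $A^*$ is the set of finite
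subsets of $A$. We assume that no element of $A$ is a pair. The \emph{free
completion} $(\bar A,i)$ \cite{Longo83} is obtained by closing $A$ under the
formation of the pairs $(a,\gamma)\notin\mathrm{dom}(j)$, with $a$ finite. The
map $i$ agrees with $j$ on its domain and is the identity elsewhere. The graph
model $\gm_\cA$ \emph{freely generated} by $\cA$ is the Scott model on the
powerset of $\bar A$ in which
\begin{align*}
\Int{MN}_\rho&=\{\gamma: i(a,\gamma)\in\Int M_\rho\text{ for some finite }a\subseteq\Int N_\rho\},\\
\Int{\lambda x.M}_\rho&=\{i(a,\gamma): a\in\bar A^*,\ \gamma\in\Int M_{\rho[x:=a]}\}.
\end{align*}
For finite $\cA$ this model is effective \cite{BMS}. We only need that
``$\Int M\neq\emptyset$ in $\gm_\cA$'' is r.e.\ in the closed term $M$ and the
finite pair $\cA$. This holds because each membership has a finite derivation
from the clauses above.

\subsection{Intersection type theories}

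Types are given by $\tau::=c\mid\omega\mid\tau\to\tau\mid\tau\cap\tau$, where
$c$ ranges over a set of constants. A \emph{finite presentation} $\cP$ consists
of finitely many constants and finitely many equations $c\sim\tau$. Its
subtyping $\le$ is the least preorder for which $\cap$ is a meet, $\omega$ is a
top, the two sides of each equation are equivalent, and
\begin{equation}\label{eq:bcd}
\omega\le\sigma\to\omega,\qquad
(\sigma\to\tau)\cap(\sigma\to\tau')\le\sigma\to(\tau\cap\tau'),\qquad
\frac{\sigma'\le\sigma\quad\tau\le\tau'}{\sigma\to\tau\le\sigma'\to\tau'}.
\end{equation}
Judgements $\Gamma\vdash M:\tau$ are derived by the rules of \cite{BCD83}: the
axiom for variables, the axiom $\Gamma\vdash M:\omega$, introduction and
elimination of $\to$, introduction of $\cap$, and subsumption. Following
\cite{DDGH26}, $\cP$ is \emph{sensible} if $\Gamma\vdash M:\tau$ with $M$
unsolvable implies $\omega\le\tau$.

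Put $v(c)=0$, $v(\omega)=1$, $v(\sigma\to\tau)=v(\tau)$ and
$v(\sigma\cap\tau)=\min(v(\sigma),v(\tau))$, and call $\tau$ \emph{trivial} if
$v(\tau)=1$. Trivial types are equivalent to $\omega$. If the right-hand sides
of the equations are non-trivial, as they will be in our construction, then $v$
is monotone and the converse holds too.

\begin{notation}
$\Typ(\tau)=\{M\in\Lambda:\Gamma\vdash M:\tau\text{ for some }\Gamma\}$.
\end{notation}

\begin{remark}\label{rem:typ}
The set $\Typ(\tau)$ contains all variables and increases with $\tau$. Two bases
can be merged by intersecting the types of their common variables. Hence
$M\in\Typ(\sigma\to\tau)$ and $N\in\Typ(\sigma)$ imply $MN\in\Typ(\tau)$.
Similarly, by the substitution lemma for derivations, if
$x_1:\sigma_1,\dots,x_n:\sigma_n\vdash M:\tau$ and $N_i\in\Typ(\sigma_i)$ for
all $i$, then $M[\vec x:=\vec N]\in\Typ(\tau)$.
\end{remark}

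\part{One equation for sensibility}

\section{Finite approximations of Scott models}

The following structures are finite models of reduction, in the sense studied by
Selinger \cite{Selinger03}.

\begin{definition}
A \emph{finite premodel} is a finite poset $E$ with a least element $\bot$, a
monotone binary operation $\cdot$, and a monotone map $\lambda$ from the poset
of monotone functions $E\to E$ to $E$, such that $\lambda(f)\cdot e\sqle f(e)$
for all $f,e$. The interpretation $\Int M^E_\rho$ is defined by \eqref{eq:int}.
\end{definition}

\begin{lemma}\label{lem:lax}
If $M$ $\beta$-reduces to $N$, then $\Int M^E_\rho\sqle\Int N^E_\rho$.
\end{lemma}

\begin{proof}
By induction on $P$, the value $\Int P^E_\rho$ is monotone in $\rho$, and
$\Int{P[x:=Q]}^E_\rho=\Int P^E_{\rho[x:=e]}$ for $e=\Int Q^E_\rho$. This gives
the inequality for a redex. It passes to contexts because $\cdot$ and $\lambda$
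are monotone.
\end{proof}

Let $\lm$ be a Scott model. A \emph{fragment} of $\lm$ is a finite set $E$ of
compact elements which contains $\bot$ and the join of any two compatible
members. Let $p_E(d)$ be the greatest element of $E$ below $d$. The fragments
are directed by inclusion. The maps $p_E$ are continuous, they increase with
$E$, and their supremum is the identity. We equip $E$ with the operations
\[
e\cdot_Ee'=p_E(e\cdot e'),\qquad \lambda_E(f)=p_E(\lambda(f\circ p_E)).
\]
This is a finite premodel, since
$\lambda_E(f)\cdot_Ee\sqle\lambda(f\circ p_E)\cdot e=f(e)$.

\begin{lemma}\label{lem:approx}
$\Int M_\rho=\bigsqcup_E\Int M^E_{p_E\circ\rho}$, where $E$ ranges over the
fragments of $\lm$.
\end{lemma}

\begin{proof}
Put $M_E(\rho)=\Int M^E_{p_E\circ\rho}$. Then
\begin{gather*}
x_E(\rho)=p_E(\rho(x)),\qquad (MN)_E(\rho)=p_E(M_E(\rho)\cdot N_E(\rho)),\\
(\lambda x.M)_E(\rho)=p_E\bigl(\lambda(d\mapsto M_E(\rho[x:=d]))\bigr).
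\end{gather*}
These are the clauses \eqref{eq:int} with $p_E$ inserted. Application and
$\lambda$ are continuous, and the $p_E$ form a directed family with supremum
$id$. By induction on $M$, the maps $M_E$ are therefore continuous, increase
with $E$, and have supremum $\Int M$.
\end{proof}

\section{A co-r.e.\ set of terms below the least fixed point operator}

\begin{definition}
$\cV$ is the set of closed terms $M$ with the following property: for every
reduct $N$ of $M$, every finite premodel $E$ and all $e,u\in E$,
\[
e\cdot u\sqle u\quad\text{implies}\quad \Int N^E\cdot e\cdot\bot\sqle u.
\]
\end{definition}

\begin{proposition}\label{prop:V}\
\begin{itemize}
\item[(i)] $\cV$ is $\beta$-co-r.e.\ and contains all Church numerals.
\item[(ii)] If $M\in\cV$, then $\Int M\,d\,\bot\sqle\lfp(d)$ for every element
$d$ of every Scott model.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A failure of the property is witnessed by finite data which can be checked,
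so $\cV$ is co-r.e. It is clearly closed under reduction. Suppose that a closed
term $M$ reduces to $M'\in\cV$, and let $N$ be a reduct of $M$. Take a common
reduct $N'$ of $N$ and $M'$. The implication holds for $N'$, hence for $N$ by
Lemma~\ref{lem:lax}. So $M\in\cV$, and by confluence $\cV$ is closed under
conversion. Finally, $\num k$ is normal, and $e\cdot u\sqle u$ gives
$\Int{\num k}^E\cdot e\cdot\bot\sqle e^k\bot\sqle u$.

(ii) Let $E$ be a fragment, $e=p_E(d)$ and $u=p_E(\lfp(d))$. Then
$e\cdot_Eu\sqle p_E(d\cdot\lfp(d))=u$. Hence
$\Int M^E\cdot_Ee\cdot_E\bot\sqle u\sqle\lfp(d)$. Now apply
Lemma~\ref{lem:approx} to the term $Mfz$, with $\rho(f)=d$ and $\rho(z)=\bot$.
\end{proof}

\begin{corollary}\label{cor:U}
There is a closed unsolvable term $U$ such that $\Int{U\bI}\,\bot=\bot$ in every
Scott model.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:visser}, $\cV$ contains an unsolvable term $U$. Moreover
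$\lfp(\Int\bI)=\bot$.
\end{proof}

Visser's theorem provides members of $\cV$ which produce no output. We also need
one which produces an infinite output. The argument is of the kind used for the
Rice--Shapiro theorem.

\begin{lemma}\label{lem:C}
There are closed terms $C_0,C_1,\dots$ such that $C_0\in\cV$ and
$C_nfz=_\beta f(C_{n+1}fz)$ for all $n$.
\end{lemma}

\begin{proof}
Enumerate $\Lambda^o-\cV$ in stages. Let $R$ be a closed term such that
$R\cod M\,\num n=_\beta\bT$ if $M$ has appeared by stage $n$, and
$R\cod M\,\num n=_\beta\bF$ otherwise. The first and second fixed point theorems
give closed terms $G$ and $C$ with
\[
G=_\beta\lambda cnfz.\,R\,c\,n\,z\,\bigl(f(G\,c\,(\suc\,n)fz)\bigr),\qquad
C=_\beta G\cod C\,\num0.
\]
If $C$ first appeared at stage $k$, we would get $C=_\beta\lambda fz.f^kz$. Then
$C\in\cV$ by Proposition~\ref{prop:V}(i), a contradiction. So $C$ never appears,
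and we can take $C_n\equiv G\cod C\,\num n$.
\end{proof}

\begin{proposition}\label{prop:lfp}
Let $\Theta\equiv\lambda f.C_0f\Omega$. In every Scott model where
$\Int\Omega=\bot$, we have $\Int\Theta\,d=\lfp(d)$ for all $d$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:V}(ii) gives one inequality. For the other,
$\Int{C_0}\,d\,\bot=d^k(\Int{C_k}\,d\,\bot)\sqsupseteq d^k\bot$ for all $k$.
\end{proof}

\section{The equation}

We use $\Theta$ to gather a sequence of equations into one. Put
\[
\St\equiv\lambda p.\,\Theta\,(\lambda sn.[p\,n,\ s(\suc\,n)])\,\num0.
\]

\begin{lemma}\label{lem:stream}
In a Scott model where $\Int\Omega=\bot$, for all closed $P,Q$ we have
$\Int{\St\,P}=\Int{\St\,Q}$ if, and only if, $\Int{P\num n}=\Int{Q\num n}$ for
all $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:C}, $\St\,P\,\bF\cdots\bF\,\bT=_\beta P\num n$ when there are
$n$ copies of $\bF$. This gives the direct implication. By
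Proposition~\ref{prop:lfp} and $\bot\cdot d=\bot$,
\[
\Int{\St\,P}=\bigsqcup_k\ \bigl\lvert\,[P\num0,[P\num1,\dots[P\,\num{k-1},z]\dots]]\,\bigr\rvert_{z:=\bot}.
\]
The right-hand side depends only on the elements $\Int{P\num n}$, which gives
the converse.
\end{proof}

Let $H$ be a closed term such that $H\,\num m\,\num t=_\beta\bT$ if the head
reduction of $M_m$ ends within $t$ steps, and $H\,\num m\,\num t=_\beta\bF$
otherwise. Put
\[
\bE'\equiv\lambda m.\,\Theta\,\bigl(\lambda st.\,H\,m\,t\,(\bE\,m)\,(s(\suc\,t))\bigr)\,\num0.
\]

\begin{lemma}\label{lem:filter}
In a Scott model where $\Int\Omega=\bot$, we have $\Int{\bE'\num m}=\Int{M_m}$
if $M_m$ is solvable, and $\Int{\bE'\num m}=\bot$ otherwise.
\end{lemma}

\begin{proof}
Let $d=\Int{\lambda st.H\,\num m\,t\,(\bE\,\num m)(s(\suc\,t))}$. By
Proposition~\ref{prop:lfp},
$\Int{\bE'\num m}=\bigsqcup_k(d^k\bot)\cdot\Int{\num0}$. The $k$-th element is
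$\Int{M_m}$ if the head reduction of $M_m$ has fewer than $k$ steps. Otherwise
it is $\bot\cdot\Int{\num k}=\bot$.
\end{proof}

The equation of Theorem~\ref{thm:B} is
\begin{equation}\tag{$\varepsilon$}
[\,U\bI,\ \St\,\bE\,]=[\,\lambda z.\Omega,\ \St\,\bE'\,].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Two pairs are equal in $\lm$ exactly when their components are. Moreover, by
Corollary~\ref{cor:U},
\begin{equation}\label{eq:bot}
\Int{U\bI}=\Int{\lambda z.\Omega}\quad\text{implies}\quad
\Int\Omega=\Int{U\bI}\,\bot=\bot.
\end{equation}

(i)$\Rightarrow$(ii). The terms $U\bI$ and $\lambda z.\Omega$ are unsolvable, so
$\Int\Omega=\bot$ by \eqref{eq:bot}. If $M$ is unsolvable with free variables
$x_1,\dots,x_n$, then $\Int{\lambda\vec x.M}=\bot$. Hence
$\Int M_\rho=\bot\cdot\rho(x_1)\cdots\rho(x_n)=\bot$.

(ii)$\Rightarrow$(iii). Both first components denote $\bot$. By
Lemma~\ref{lem:filter}, $\Int{\bE\,\num m}=\Int{\bE'\num m}$ for all $m$. So the
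second components are equal by Lemma~\ref{lem:stream}.

(iii)$\Rightarrow$(i). By \eqref{eq:bot} we have $\Int\Omega=\bot$. If $M_m$ is
unsolvable, the two lemmas then give
$\Int{M_m}=\Int{\bE\,\num m}=\Int{\bE'\num m}=\bot$.
\end{proof}

\part{Finitely presented models}

\section{Realizability and locks}

In this section $\cP$ is a fixed finite presentation.

\subsection{Two modes of realizability}

A \emph{candidate} is a subset of $\Lambda$ which is closed under
$\beta$-conversion and contains all neutral terms. A \emph{valuation} $\zeta$
assigns a candidate to each constant. We interpret types in two modes. In the
\emph{untyped mode} we put $D(\tau)=\Lambda$, and in the \emph{typed mode} we
put $D(\tau)=\Typ(\tau)$. In both modes we define
\begin{gather*}
\real c=\zeta(c),\qquad\real\omega=\Lambda,\qquad
\real{\sigma\cap\tau}=\real\sigma\cap\real\tau,\qquad
\real\sigma^+=\real\sigma\cap D(\sigma),\\
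\real{\sigma\to\tau}=\{M: MN\in\real\tau\text{ for all }N\in\real\sigma^+\}.
\end{gather*}
By induction every $\real\tau$ is a candidate, so $\real\tau^+$ contains all
variables. The valuation is \emph{correct} if $\real c=\real\tau$ for each
equation $c\sim\tau$ of $\cP$.

\begin{lemma}\label{lem:adequacy}
In either mode, if $\zeta$ is correct then $\Typ(\tau)\subseteq\real\tau$ for
all $\tau$.
\end{lemma}

\begin{proof}
First, $\sigma\le\tau$ implies $\real\sigma\subseteq\real\tau$, by induction on
its derivation. Correctness handles the equations. For the last rule of
\eqref{eq:bcd}, we also use that $\sigma'\le\sigma$ implies
$D(\sigma')\subseteq D(\sigma)$. The other cases are immediate.

Next, let $x_1:\sigma_1,\dots,x_n:\sigma_n\vdash M:\tau$. We show by induction
on the derivation that $M[\vec x:=\vec N]\in\real\tau$ whenever
$N_i\in\real{\sigma_i}^+$ for all $i$. The two axioms and the introduction of
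$\cap$ are clear, and subsumption was just treated. The introduction of $\to$
follows from closure under $\beta$-conversion. For its elimination, let
$M\equiv PQ$ with $P:\sigma\to\tau$ and $Q:\sigma$. The term $Q[\vec x:=\vec N]$
lies in $\real\sigma$ by induction, and in $D(\sigma)$ by Remark~\ref{rem:typ}.
So the induction hypothesis for $P$ applies to it.

To conclude, take $N_i\equiv x_i$.
\end{proof}

\begin{corollary}\label{cor:sensible}
If, in one of the modes, there is a correct valuation whose values are all
included in $\Sol$, then unsolvable terms have only trivial types. In particular
$\cP$ is sensible.
\end{corollary}

\begin{proof}
By induction, $\real\tau\subseteq\Sol$ for every non-trivial $\tau$. In the case
of $M\in\real{\sigma\to\tau}$, we have $My\in\real\tau\subseteq\Sol$ for a
variable $y$, so $M$ is solvable. Now apply Lemma~\ref{lem:adequacy}.
\end{proof}

\subsection{Locks}

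\begin{notation}
$P\preceq Q$ means that, for every $G\in\Lambda$, if $GP$ is solvable then $GQ$
is solvable.
\end{notation}

Unlike a context, $G$ cannot bind the free variables of $P$ and $Q$. This is the
reason for item (iii) below.

\begin{lemma}\label{lem:prec}\
\begin{itemize}
\item[(i)] $\preceq$ is a preorder which contains $=_\beta$ and is compatible
with application.
\item[(ii)] If $P\preceq Q$ and $P$ is solvable, then $Q$ is solvable.
\item[(iii)] If $Q$ is neutral, then $P\preceq Q$ for every $P$.
\end{itemize}
Consequently $\{N:P\preceq N\}$ is a candidate for every $P$.
\end{lemma}

\begin{proof}
For compatibility in (i), replace $G$ by $\lambda x.G(xN)$ or by
$\lambda x.G(Nx)$. The rest of (i) is clear. For (ii), take $G\equiv\bI$. For
(iii), suppose that $GP$ is solvable and let $z$ be fresh. Since $GP$ is a
substitution instance of $Gz$, the term $Gz$ has a head normal form.
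Substituting the neutral term $Q$ for $z$ in it gives a head normal form of
$GQ$.
\end{proof}

A \emph{proper combinator} is a term $L\equiv\lambda x_1\dots x_n.R$, where $R$
is built from $x_1,\dots,x_n$ by application alone. If
$R\equiv x_iR_1\cdots R_m$, with $m\ge0$, the \emph{components} of $R$ are $R$
itself and the components of $R_1,\dots,R_m$.

\begin{definition}
Let $L$ be as above, and choose distinct constants $e_Q$ for the components $Q$
of $R$. Let $\sigma_i$ be the intersection of the types
$e_{Q_1}\to\cdots\to e_{Q_m}\to e_Q$, taken over the components
$Q\equiv x_iQ_1\cdots Q_m$ with head $x_i$. An empty intersection is $\omega$.
The \emph{lock} of $L$ is the type
\[
\kappa(L)=\sigma_1\to\cdots\to\sigma_n\to e_R.
\]
\end{definition}

\begin{example}\label{ex:SZ}
For $\sZ\equiv\lambda uv.u$ and $\sS\equiv\lambda yuv.vy$ we get
\[
\kappa(\sZ)=e_u\to\omega\to e_u,\qquad
\kappa(\sS)=e_y\to\omega\to(e_y\to e_{vy})\to e_{vy}.
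\]
\end{example}

\begin{lemma}\label{lem:lock}
Let $L\equiv\lambda\vec x.R$ be a proper combinator. Suppose that each equation
of $\cP$ has the form $c\sim\tau_1\to\cdots\to\tau_k\to c'$, where the constants
$c,c'$ are not among the $e_Q$. Then:
\begin{itemize}
\item[(i)] $\vdash L:\kappa(L)$;
\item[(ii)] if $M\in\Typ(\kappa(L))$, then $R[\vec x:=\vec P]\preceq M\vec P$
for all terms $P_1,\dots,P_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Under the assumptions $x_i:\sigma_i$, each component $Q$ has type $e_Q$, by
induction on $Q$.

(ii) Work in the untyped mode. Put
$\zeta(e_Q)=\{N:Q[\vec x:=\vec P]\preceq N\}$, and send every other constant to
$\Lambda$. Both sides of each equation are interpreted by $\Lambda$, so $\zeta$
is correct. Let $Q\equiv x_iQ_1\cdots Q_m$ be a component, and let
$N_l\in\zeta(e_{Q_l})$ for $1\le l\le m$. By Lemma~\ref{lem:prec}(i),
$P_iN_1\cdots N_m\in\zeta(e_Q)$. This shows that $P_i\in\real{\sigma_i}$ for
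each $i$. Since $M\in\real{\kappa(L)}$ by Lemma~\ref{lem:adequacy}, we obtain
$M\vec P\in\zeta(e_R)$.
\end{proof}

\section{The presentation of a machine}

\subsection{Definition}

Fix a machine $\mm$ with $q$ states and $r$ counters. We use the lists of
variables $\vec x=x_0,x_1,\dots,x_q,x_\sS,x_\sZ$ and $\vec y=y_1,\dots,y_r$. A
superscript $-$ removes the last member of a list. To each state $i$ we
associate the proper combinator $W_i\equiv\lambda\vec x\,\vec y.R_i$, where
\[
R_i\equiv\begin{cases}
x_0&\text{if $i$ carries }\mathsf{halt},\\
x_j\,\vec x\,\vec y^{\,-}(x_\sS\,y_r)&\text{if $i$ carries }\mathsf{inc}(j),\\
x_j\,\vec x\,y_r\,\vec y^{\,-}&\text{if $i$ carries }\mathsf{rot}(j),\\
y_r\,(x_j\,\vec x\,\vec y^{\,-}x_\sZ)\,(x_k\,\vec x\,\vec y^{\,-})&\text{if $i$ carries }\mathsf{test}(j,k).
\end{cases}
\]
A counter with value $n$ will be represented by $\sS^n\sZ$, where $\sS$ and
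$\sZ$ are as in Example~\ref{ex:SZ}.

\begin{definition}
The constants of the presentation $\cP_\mm$ are $o,\nu,\alpha$, together with
pairwise disjoint sets of further constants for the locks of
$W_1,\dots,W_q,\sS,\sZ$. Put
\[
\tau_i=\alpha\cap\kappa(W_i)\quad(1\le i\le q),\qquad
\tau_\sS=(\nu\to\nu)\cap\kappa(\sS),\qquad\tau_\sZ=\nu\cap\kappa(\sZ).
\]
The two equations of $\cP_\mm$ are
\begin{align}
\nu&\sim o\to(\nu\to o)\to o,\label{eq:nu}\\
\alpha&\sim o\to\tau_1\to\cdots\to\tau_q\to\tau_\sS\to\tau_\sZ\to\nu^r\to o,\label{eq:alpha}
\end{align}
where $\nu^r\to o$ abbreviates $\nu\to\cdots\to\nu\to o$ with $r$ occurrences of
$\nu$.
\end{definition}

The presentation is computable from $\mm$, and Lemma~\ref{lem:lock} applies to
each of its locks.

\subsection{Immortal machines}

\begin{proposition}\label{prop:immortal}
If $\mm$ is not mortal, there is an unsolvable term $T$ such that
$x_0:o\vdash T:o$. Hence $\cP_\mm$ is not sensible.
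\end{proposition}

\begin{proof}
By \eqref{eq:nu}, we have $\vdash\sZ:\nu$ and $\vdash\sS:\nu\to\nu$. Give the
variables $\vec x,\vec y$ the argument types displayed in \eqref{eq:alpha}. Then
$x_j\vec x$ has type $\nu^r\to o$ for $1\le j\le q$, and it follows in each of
the four cases that $R_i$ has type $o$. Thus $\vdash W_i:\alpha$. With
Lemma~\ref{lem:lock}(i) we get $\vdash W_i:\tau_i$, $\vdash\sS:\tau_\sS$ and
$\vdash\sZ:\tau_\sZ$. So, under the assumption $x_0:o$, every term
\[
T(i,\vec n)\equiv W_i\,x_0\,W_1\cdots W_q\,\sS\,\sZ\,(\sS^{n_1}\sZ)\cdots(\sS^{n_r}\sZ)
\]
has type $o$.

The term $\sZ PQ$ head reduces to $P$, and $\sS NPQ$ head reduces to $QN$.
Therefore, if $\mm$ moves from $(i,\vec n)$ to $(i',\vec n')$, then
$T(i,\vec n)$ head reduces to $T(i',\vec n')$ in at least one step. A
configuration with an infinite run thus gives an unsolvable term.
\end{proof}

\subsection{Mortal machines}

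In this subsection $\mm$ is mortal and we work in the typed mode. We build a
valuation $\zeta$ to which Corollary~\ref{cor:sensible} applies.

We send $o$ and all the constants of the locks to $\Sol$. To define
$\zeta(\nu)$, for $Y\subseteq\Lambda$ let $\Phi(Y)$ be the set of terms $N$ such
that $NPQ$ is solvable whenever
\[
P\in\Sol\cap\Typ(o),\qquad Q\in\Typ(\nu\to o),\qquad
QN'\in\Sol\ \text{ for all }N'\in Y\cap\Typ(\nu).
\]
The operator $\Phi$ is monotone. Each $\Phi(Y)$ is a candidate, and it is
included in $\Sol$ because $P$ and $Q$ may be variables. We let $\zeta(\nu)$ be
the least fixed point of $\Phi$, so that \eqref{eq:nu} is satisfied. This fixed
point is the union, over the ordinals $\xi$, of the sets
$Y_\xi=\Phi(\bigcup_{\eta<\xi}Y_\eta)$. The \emph{rank} of $N\in\zeta(\nu)$ is
the least $\xi$ such that $N\in Y_\xi$.

It remains to define $\zeta(\alpha)$. Since $\alpha$ occurs negatively in
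\eqref{eq:alpha}, monotonicity is not available. We will use mortality instead.

\begin{definition}
A list of terms $\vec X=X_0,X_1,\dots,X_q,X_\sS,X_\sZ$ is \emph{admissible} if
\[
X_0\in\real o^+,\qquad
X_i\in\Typ(\tau_i)\cap\real{\kappa(W_i)}\quad(1\le i\le q),\qquad
X_\sS\in\real{\tau_\sS}^+,\qquad X_\sZ\in\real{\tau_\sZ}^+.
\]
\end{definition}

These conditions do not involve $\zeta(\alpha)$.

\begin{lemma}\label{lem:run}
If $\vec X$ is admissible and $N_1,\dots,N_r\in\real\nu^+$, then for every state
$i$ the term $B_i(\vec N)\equiv R_i[\vec x:=\vec X,\ \vec y:=\vec N]$ is
solvable.
\end{lemma}

\begin{proof}
Fix $\vec X$. We use the notation $B_j(\vec N)$ for arbitrary terms $\vec N$. By
Lemma~\ref{lem:lock}(ii), for all terms $\vec N,N,P,Q$ and all states $j$,
\begin{equation}\label{eq:behave}
B_j(\vec N)\preceq X_j\vec X\vec N,\qquad QN\preceq X_\sS NPQ,\qquad
P\preceq X_\sZ PQ.
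\end{equation}
By Remark~\ref{rem:typ} we also have $X_j\vec X\in\Typ(\nu^r\to o)$.

Call \emph{register} a pair $(m,b)$, where $m\in\nat$ and $b$ is either a term
of $\real\nu^+$ or a new symbol $*$. The register $(m,*)$ stands for the term
$X_\sS^mX_\sZ$ and has \emph{weight} $0$. The register $(m,N)$ stands for
$X_\sS^mN$ and has weight $\mathrm{rank}(N)+1$. All these terms belong to
$\Typ(\nu)$.

We prove that $B_i(\vec N)$ is solvable whenever $N_1,\dots,N_r$ are given by
registers $(m_1,b_1),\dots,(m_r,b_r)$. The lemma is the case of the registers
$(0,N_l)$. The main induction is on the natural sum of the $r$ weights. Recall
that the natural sum of ordinals is symmetric and strictly increasing in each
argument. The secondary induction is on the length of the run of $\mm$ from
$(i,\vec m)$, which is finite by mortality. We use Lemma~\ref{lem:prec}(ii)
throughout.

If $i$ carries $\mathsf{halt}$, then $B_i(\vec N)\equiv X_0$ is solvable.

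Suppose that $i$ carries $\mathsf{inc}(j)$ or $\mathsf{rot}(j)$. Then
$B_i(\vec N)\equiv X_j\vec X\vec N'\succeq B_j(\vec N')$, where the registers of
$\vec N'$ are obtained by adding $1$ to $m_r$, respectively by rotating the
registers. The sum of the weights is unchanged and the run is shorter, so
$B_j(\vec N')$ is solvable.

Suppose that $i$ carries $\mathsf{test}(j,k)$. Then $B_i(\vec N)\equiv N_rPQ$,
where
\[
P\equiv X_j\vec X\vec N^-X_\sZ\in\Typ(o),\qquad
Q\equiv X_k\vec X\vec N^-\in\Typ(\nu\to o).
\]
By \eqref{eq:behave}, $P\succeq B_j(\vec N^-,X_\sZ)$, and
$QN'\succeq B_k(\vec N^-,N')$ for every term $N'$. There are three cases.
\begin{itemize}
\item[(a)] $m_r>0$. Then $N_r\equiv X_\sS N'$, where $N'$ is given by
$(m_r-1,b_r)$. So $N_rPQ\succeq QN'\succeq B_k(\vec N^-,N')$. The last term is
solvable, since the weights are unchanged and the run is shorter.
\item[(b)] $m_r=0$ and $b_r=*$. Then $N_r\equiv X_\sZ$, so
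$N_rPQ\succeq P\succeq B_j(\vec N^-,X_\sZ)$. The last term is solvable for the
same reason.
\item[(c)] $m_r=0$ and $b_r=N_r$ is a term of rank $\xi$. Replacing the last
register by $(0,*)$ lowers the sum of the weights, so $P$ is solvable. Replacing
it by $(0,N')$, where $N'\in\real\nu^+$ has rank less than $\xi$, also lowers
the sum. So $QN'$ is solvable for all such $N'$. Since
$N_r\in\Phi(\bigcup_{\eta<\xi}Y_\eta)$, the term $N_rPQ$ is solvable.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:mortal}
If $\mm$ is mortal, then unsolvable terms have only trivial types in $\cP_\mm$.
Hence $\cP_\mm$ is sensible.
\end{proposition}

\begin{proof}
Let $\zeta(\alpha)$ be the set of terms $M$ such that $M\vec X\vec N$ is
solvable for all admissible $\vec X$ and all $N_1,\dots,N_r\in\real\nu^+$. This
is a candidate. It is included in $\Sol$, because $\vec X$ and $\vec N$ may
consist of variables.

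If $M\in\Typ(\kappa(W_i))$, then $M\vec X\vec N\succeq B_i(\vec N)$ by
Lemma~\ref{lem:lock}(ii), so $M\in\zeta(\alpha)$ by Lemma~\ref{lem:run}. In
particular $\Typ(\tau_i)\subseteq\zeta(\alpha)$, and therefore
\[
\real{\tau_i}^+=\zeta(\alpha)\cap\real{\kappa(W_i)}\cap\Typ(\tau_i)
=\real{\kappa(W_i)}\cap\Typ(\tau_i).
\]
Thus the admissible lists are exactly the members of
\[
\real o^+\times\real{\tau_1}^+\times\cdots\times\real{\tau_q}^+
\times\real{\tau_\sS}^+\times\real{\tau_\sZ}^+.
\]
It follows that the right-hand side of \eqref{eq:alpha} is interpreted by
$\zeta(\alpha)$. So $\zeta$ is correct, and Corollary~\ref{cor:sensible}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
A finite presentation is sensible when, for every derivation of a judgement
$\Gamma\vdash M:\tau$, either $M$ is solvable or $\omega\le\tau$. Both
alternatives are r.e., so sensibility is $\Pi^0_2$. By
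Propositions~\ref{prop:immortal} and~\ref{prop:mortal}, $\cP_\mm$ is sensible
exactly when $\mm$ is mortal. We conclude by Theorem~\ref{thm:mortal}.
\end{proof}

\begin{remark}
In \cite{DDGH26} one may omit the second principle of \eqref{eq:bcd}, and weaken
the third to compatibility of $\to$ with equivalence of types.
Theorem~\ref{thm:A}(i) holds for these variants too. Indeed, they derive fewer
judgements, they still make trivial types equivalent to $\omega$, and the
derivation in Proposition~\ref{prop:immortal} does not use \eqref{eq:bcd}.
\end{remark}

\section{The graph model of a machine}

A type is \emph{strict} if it is a constant, or has the form $a\to\gamma$ where
$\gamma$ is strict and $a$ is a finite set of strict types. Here a set stands
for the intersection of its members, and $\emptyset$ stands for $\omega$. Strict
types are non-trivial. The right-hand sides of \eqref{eq:nu} and
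\eqref{eq:alpha} are strict and distinct, and neither occurs inside the other.

\begin{definition}
The carrier $A$ of the finite partial pair $\cA_\mm=(A,j)$ consists of the
constants of $\cP_\mm$ and of the strict types occurring properly inside the
right-hand sides of \eqref{eq:nu} and \eqref{eq:alpha}. We put
\[
j(a,\gamma)=\begin{cases}
\nu&\text{if $a\to\gamma$ is the right-hand side of \eqref{eq:nu}},\\
\alpha&\text{if $a\to\gamma$ is the right-hand side of \eqref{eq:alpha}},\\
a\to\gamma&\text{if this type belongs to $A$},
\end{cases}
\]
and leave $j$ undefined elsewhere.
\end{definition}

The three cases are disjoint, and $j$ is injective.

\begin{proposition}\label{prop:graph}
The graph model $\gm_{\cA_\mm}$ is sensible if, and only if, $\mm$ is mortal.
\end{proposition}

\begin{proof}
Associate a strict type $t(\gamma)$ to each $\gamma\in\bar A$, by putting
$t(\gamma)=\gamma$ on $A$ and $t((a,\gamma))=t[a]\to t(\gamma)$ on the new
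pairs. For all $a$ and $\gamma$, the types $t(i(a,\gamma))$ and
$t[a]\to t(\gamma)$ are equivalent in $\cP_\mm$. An induction on $M$ then gives
the following. If $\rho$ has finite values and $\gamma\in\Int M_\rho$, then
$M$ has type $t(\gamma)$ under the assumptions $x:t[\rho(x)]$ for its free
variables $x$. When $\mm$ is mortal, Proposition~\ref{prop:mortal} therefore
shows that every closed unsolvable term denotes $\emptyset$.

Suppose now that $\mm$ is not mortal. The derivations in Lemma~\ref{lem:lock}(i)
and Proposition~\ref{prop:immortal} involve only the types of $A$ and the two
right-hand sides. They consist of four kinds of steps: selecting a member of the
type of a variable; abstracting; applying a term of type $a\to\gamma$ to a term
having all the types in $a$; and exchanging $\nu$ or $\alpha$ with its
right-hand side. Read $a\to\gamma$ as $j(a,\gamma)$. The first three steps are
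then the clauses of the interpretation in $\gm_{\cA_\mm}$, and the last one is
an identity. Hence $o\in\Int T_\rho$ when $\rho(x_0)=\{o\}$, where $T$ is the
unsolvable term of Proposition~\ref{prop:immortal}. By Theorem~\ref{thm:B}, the
model is not sensible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
By Theorem~\ref{thm:B}, $\gm_\cA$ is sensible exactly when every closed term
with a non-empty interpretation is solvable. For finite $\cA$ this is a
$\Pi^0_2$ condition. Hardness follows from Proposition~\ref{prop:graph} and
Theorem~\ref{thm:mortal}.
\end{proof}

\section{Can there be an effective criterion?}\label{sec:criteria}

By Theorem~\ref{thm:A}, the sensible finite pairs do not form a $\Sigma^0_2$
set. In particular this set is neither r.e.\ nor co-r.e., and it cannot be
decided with an oracle for the halting problem. We draw the consequences for the
two usual ways of settling whether a model is sensible.

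The first is to refute sensibility by interpreting a term known to be
unsolvable.

\begin{corollary}
Let $\mathcal W$ be an r.e.\ set of closed unsolvable terms. There is a finite
pair $\cA$ such that all terms of $\mathcal W$ denote $\emptyset$ in $\gm_\cA$,
although $\gm_\cA$ is not sensible.
\end{corollary}

\begin{proof}
The finite pairs for which all terms of $\mathcal W$ denote $\emptyset$ form a
co-r.e.\ set. This set contains the sensible pairs by Theorem~\ref{thm:B}, and
the inclusion is strict by Theorem~\ref{thm:A}.
\end{proof}

The second is to prove sensibility by transfer from a model known to be
sensible. A \emph{morphism} from $(A,j)$ to a pair $(G,\ell)$ with $\ell$ total
is a map $\theta:A\to G$ such that
$\theta(j(a,\gamma))=\ell(\theta[a],\theta(\gamma))$ on the domain of $j$. It
extends to the free completion, and the extension maps the interpretation of any
closed term into its interpretation in the target \cite[Part~II]{BMS}.

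\begin{corollary}
Let $\cG_n=(\nat,\ell_n)$, for $n\in\nat$, be pairs generating sensible graph
models, with $\ell_n$ total and recursive uniformly in $n$. There is a finite
pair $\cA$ such that $\gm_\cA$ is sensible, although $\cA$ has no morphism to
any $\cG_n$.
\end{corollary}

\begin{proof}
The finite pairs having a morphism to some $\cG_n$ form an r.e.\ set. By
Theorem~\ref{thm:B}, closed unsolvable terms denote $\emptyset$ in the targets,
hence also in the models generated by these pairs. So all these pairs are
sensible, and by Theorem~\ref{thm:A} some sensible finite pair is not among
them.
\end{proof}

Stronger methods of proof do not close the gap.

\begin{corollary}
If ZFC proves only true arithmetical sentences, then there are finite pairs
$\cA,\cA'$ such that $\gm_\cA$ is sensible, $\gm_{\cA'}$ is not, and ZFC proves
neither fact.
\end{corollary}

\begin{proof}
The pairs provably sensible form an r.e.\ subset of the sensible pairs, and the
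pairs provably non-sensible form an r.e.\ subset of the complement. Both
inclusions are strict by Theorem~\ref{thm:A}.
\end{proof}

\section{What about the other classes of models?}\label{sec:ext}

The lower bound of Theorem~\ref{thm:A} applies to any class of finitely
presented models which contains our examples. Theorem~\ref{thm:B} applies to all
Scott models, extensional or not. It says nothing about the filter models in
which some continuous functions are not representable.

For Conjecture~\ref{conj}, the difficulty lies in Lemma~\ref{lem:lock}(ii). Its
proof uses that the constants $e_Q$ satisfy no equation, so that any candidate
can be assigned to them. The usual way of making a presentation extensional is
to add equations $e\sim\omega\to e$. But then $\lambda xy.x\Omega$ has type
$e\to e$, so a lock no longer forces an argument to be passed on intact. One
would need recursive locks which follow a counter to an arbitrary depth.

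\end{document}
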